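\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\grad}{\operatorname{grad}}
\begin{document}

\title{Flat coordinates of non-orthogonal flat St\"{a}ckel systems of Benenti type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all flat St\"{a}ckel metrics of Benenti type with $n\geq2$ essential
and any number of cyclic coordinates, in every signature and without assuming
orthogonality, and we give flat coordinates for each of them. The essential
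coordinates are either all non-null or all null. In the first case the metrics
are described by a polynomial and two operators with restricted Jordan blocks.
In the second case there are three families, which come from three ways of
factorizing the polynomial whose roots are the essential coordinates.
\end{abstract}

\section{Introduction}

A separable system is solved in its separation coordinates, but a problem in
flat space is posed in flat ones. One therefore wants to know which separable
metrics are flat and how the two sets of coordinates are related. This article
answers both questions for St\"{a}ckel systems of Benenti type, that is, those
with the Vandermonde St\"{a}ckel matrix, when the separation coordinates need
not be orthogonal.

The orthogonal case is settled. Marciniak and B\l aszak \cite{MB} found flat
coordinates for the diagonal Benenti metrics defined by a polynomial with
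simple roots, and B\l aszak and Sergyeyev \cite{BS} had treated monomials.
Bolsinov, Konyaev and Matveev \cite{BKM} proved that the list of Kalnins,
Miller and Reid \cite{KMR} contains all orthogonal separation coordinates in
constant curvature, and gave flat coordinates for them; see also \cite{RMV}.
On Riemannian space forms every separation reduces to an orthogonal one
\cite{Kalnins}. In indefinite signature this fails, and a separation coordinate
may even have a null gradient. Kalnins and Miller studied such coordinates in
dimensions three and four \cite{KM3,KM4}, and we claim nothing new in these
dimensions. In general dimension the description of non-orthogonal separation
in constant curvature is recorded as open by Bolsinov, Dullin, Matveev and
Nikolayevsky \cite{BDMN1}. They have since solved the analogous problem for
non-flat pseudo-K\"{a}hler space forms \cite{BDMN2}, where null coordinates
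cannot occur.

We solve the flat problem for the Benenti class. All functions in the
separation relations are arbitrary at the outset, and so are the dimension and
the signature. The result consists of Proposition \ref{dich} and Theorems
\ref{nonnull}, \ref{null} and \ref{complete}. The metrics of \cite{MB,BS} are
the members of our list with no cyclic coordinates. The principal new members
are three families in which all the essential coordinates are null.

Section 2 sets up the separation relations and shows that null and non-null
coordinates do not mix. Section 3 treats the non-null case. In Section 4 we
construct the null families and their flat coordinates, and in Section 5 we
prove that there are no others.

\section{St\"{a}ckel systems with cyclic coordinates}

Let $E$ be a real vector space of dimension $r\geq0$. Consider a manifold with
\emph{essential} coordinates $\lambda_1,\ldots,\lambda_n$, $n\geq2$, and
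\emph{cyclic} coordinates $t\in E^{\ast}$. Denote the conjugate momenta by
$\mu_i$ and $k\in E$. A St\"{a}ckel system of Benenti type is defined by the
separation relations
\begin{equation}
2\sum_{j=1}^{n}H_j\lambda_i^{n-j}=f_i(\lambda_i)\mu_i^2
+2\mu_i\theta_i(\lambda_i;k)+\phi_i(\lambda_i;k,k),\qquad i=1,\ldots,n,
\label{SR}
\end{equation}
where $\theta_i$ is linear and $\phi_i$ is quadratic in $k$. With a general
St\"{a}ckel matrix in place of $(\lambda_i^{n-j})$, this is the normal form of a
separable geodesic Hamiltonian \cite{Ben,KM81}. Put
$\lambda_{ij}=\lambda_i-\lambda_j$, $\partial_i=\partial/\partial\lambda_i$ and
$\Delta_i=\prod_{j\neq i}\lambda_{ij}$. The contravariant metric of the system is
\begin{equation}
G=2H_1=\sum_{i=1}^n\frac{f_i\mu_i^2+2\mu_i\theta_i+\phi_i}{\Delta_i}.\label{G}
\end{equation}
We assume that it is nondegenerate and write $g=G^{-1}$.

Everything below is local. The functions are real and smooth, and the
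$\lambda_i$ range over small disjoint intervals. Each $f_i$ is assumed to vanish
either nowhere or identically, which is true near almost every point in the
topological sense. In the latter case $\lambda_i$ is called \emph{null}. Scalar
products are nondegenerate but may be indefinite, and we use them to identify a
space with its dual.

Two systems are \emph{equivalent} if they are related by the following
operations.
\begin{itemize}
\item[(E1)] Linear changes of $t$, and translations
$t\mapsto t+\sum_it_i(\lambda_i)$. If $f_i\neq0$, a translation removes
$\theta_i$. If $f_i=0$, it adds to $\phi_i$ the product of $\theta_i$ and an
arbitrary linear form in $k$ depending on $\lambda_i$.
\item[(E2)] Adding one polynomial of degree at most $n-2$ to all the $\phi_i$.
This does not change $G$.
\item[(E3)] A common affine change of all the $\lambda_i$, with (\ref{SR})
rescaled so as to preserve $G$.
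\end{itemize}

Let $\chi(z)=\prod_i(z-\lambda_i)=z^n+q_1z^{n-1}+\cdots+q_n$. We write $\chi_i$,
$\chi_{ij}$, $\chi_{ijl}$ for this product with the indicated factors omitted,
and $\cP_d$ for the polynomials of degree at most $d$. The \emph{divided
difference} of a family $\phi=(\phi_i)$ is
\[
[\phi]=\sum_i\frac{\phi_i(\lambda_i)}{\Delta_i}=\oint\frac{\phi(z)}{\chi(z)}.
\]
Here $\oint$ is the sum of the residues at $z=\lambda_1,\ldots,\lambda_n$,
computed at $\lambda_i$ from the Taylor series of $\phi_i$. It commutes with the
$\partial_i$. We have $[z^j]=0$ for $0\leq j\leq n-2$, while $U_j=[z^{n-1+j}]$ is
the complete symmetric polynomial of degree $j$:
\[
U_0=1,\quad U_1=-q_1,\quad U_2=q_1^2-q_2,\quad U_3=-q_1^3+2q_1q_2-q_3
\]
(with $q_3=0$ if $n=2$). In general $U_j$ is $(-q_1)^j$ plus terms of lower
degree in $q$. We shall use the following standard facts.

\begin{lemma}
\label{dd}Let $V=[\phi]$. Freeze all variables except $\lambda_i,\lambda_j$ and
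put $\rho=\chi_{ij}$. Then
\begin{equation}
V=\frac{X_i(\lambda_i)-X_j(\lambda_j)}{\lambda_{ij}},\qquad
\phi_i=\rho X_i+L,\quad\phi_j=\rho X_j+L,\quad L\in\cP_{n-3}.\label{plane}
\end{equation}
In particular
\begin{equation}
\lambda_{ij}\partial_i\partial_jV=\partial_iV-\partial_jV.\label{EPD}
\end{equation}
If $V$ is a polynomial in $\lambda$, then all the $\phi_i$ are one polynomial
and $V$ is a linear combination of the $U_j$. Thus $[\phi]$ determines $\phi$ up
to (E2).
\end{lemma}

\begin{proof}
Let $L$ interpolate the values $\phi_l(\lambda_l)$, $l\neq i,j$. Then
$V=[\phi-L]$, which is (\ref{plane}). Equation (\ref{EPD}) says that
$\partial_i\partial_j(\lambda_{ij}V)=0$. If $V$ is a polynomial, then
$X_i(\lambda_i)-X_j(\lambda_j)$ is a polynomial vanishing on the diagonal, so
$X_i$ and $X_j$ are the same polynomial.
\end{proof}

\begin{proposition}
\label{dich}If the metric (\ref{G}) has constant curvature $K$ and one essential
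coordinate is null, then all essential coordinates are null and $K=0$.
\end{proposition}

\begin{proof}
Let $f_i=0$. For fixed $z$ we regard $\theta_i(z)\in E^{\ast}$ as a Killing field.
It is normal to the hypersurface $\lambda_i=z$, a fact also exploited in
\cite{BDMN2}. Put $\sigma_i=-d\ln|\Delta_i|$, and let $\gamma_i$ be the 1-form
dual to $\theta_i^{\prime}(\lambda_i)/\Delta_i$. Differentiating
$\dot\lambda_i=\theta_i(\lambda_i;k)/\Delta_i$ along geodesics gives
\begin{equation}
\nabla d\lambda_i=d\lambda_i\otimes\alpha+\alpha\otimes d\lambda_i,\qquad
2\alpha=\sigma_i+\gamma_i.\label{hess}
\end{equation}
Let $d\lambda_i(\xi)=0$ and $d\lambda_i(\eta)=1$. The Ricci identity
\[
(\nabla_\xi\nabla d\lambda_i)(\eta,\xi)-(\nabla_\eta\nabla d\lambda_i)(\xi,\xi)
=Kg(\xi,\xi)
\]
becomes $(\nabla\alpha)(\xi,\xi)-\alpha(\xi)^2=Kg(\xi,\xi)$. Since
$\theta_i^{\prime}(z)$ is a Killing field,
$(\nabla\gamma_i)(\xi,\xi)=\sigma_i(\xi)\gamma_i(\xi)$. Therefore
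\begin{equation}
2(\nabla\sigma_i)(\xi,\xi)-\sigma_i(\xi)^2-\gamma_i(\xi)^2=4Kg(\xi,\xi)
\quad\text{whenever }d\lambda_i(\xi)=0.\label{curv}
\end{equation}
Note that $\gamma_i$ vanishes on every $\grad\lambda_j$. Take
$\xi=\grad\lambda_j$, $j\neq i$, and write $G^{ll}=f_l/\Delta_l$. As
$\nabla_\xi\xi=\frac12\grad G^{jj}$, we get
\[
2G^{jj}\partial_j\frac{G^{jj}}{\lambda_{ij}}
-\sum_{l\neq i}\frac{G^{ll}\partial_lG^{jj}}{\lambda_{il}}
-\frac{(G^{jj})^2}{\lambda_{ij}^2}=4KG^{jj}.
\]
This identity is rational in $\lambda_i$, and $G^{jj}=c/\lambda_{ij}$ with $c$
independent of $\lambda_i$. The coefficient of $\lambda_{ij}^{-4}$ is
$4c^2-c^2-c^2$. Hence $f_j=0$.

Now all the forms $d\lambda_j,\sigma_j,\gamma_j$ vanish on all the
$\grad\lambda_l$. By (\ref{hess}), so does $(\nabla\sigma_i)(\partial_j,\cdot)$.
The polarization of (\ref{curv}) on $\partial_j$ and $\grad\lambda_j$ then reads
$0=4K$.
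\end{proof}

\section{Flat coordinates for St\"{a}ckel systems -- non-null case}

If no $f_i$ vanishes, we remove the $\theta_i$ by (E1) and obtain
\[
g=g_0+h(dt,dt),\qquad g_0=\sum_i\frac{\Delta_i}{f_i}\,d\lambda_i^2,\qquad
h^{-1}=[\phi].
\]
We first recall the flat coordinates of $g_0$ \cite{MB,BS,BKM} in a convenient
form. Suppose that all the $f_i$ are one polynomial $f$ of degree $m\leq n$. Let
$m_\beta$ be the multiplicity of $\beta\in\mathbb{C}$ as a root of $f$, and put
$m_\infty=n+1-m$. Fix a base point, mark values at it by $^{\circ}$, and consider
the generating function
\[
\Gamma(z)=\sqrt{\chi(z)/\chi^{\circ}(z)},
\]
with the branch equal to $1$ at the base point. The residue theorem for
$(d\chi)^2/(f\chi)$, where $d$ acts on $\lambda$, gives
\begin{equation}
g_0=-4\sum_\beta\operatorname*{Res}_{z=\beta}
\frac{\chi^{\circ}(z)}{f(z)}\,\bigl(d\Gamma(z)\bigr)^2,\label{g0}
\end{equation}
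summed over the roots of $f$ and $\infty$. This is a constant quadratic form in
the differentials of the Taylor coefficients of $\Gamma$ of order less than
$m_\beta$ at these points. Apart from $\Gamma(\infty)=1$ there are $n$ such
coefficients. They are therefore flat coordinates $x(\lambda)$ of $g_0$, with real
and imaginary parts taken at conjugate roots. Coefficients at different points
$\beta$ have orthogonal gradients.

\begin{theorem}
\label{nonnull}A system without null coordinates is flat if and only if it is
equivalent to one with $f_i=f$ as above, $\theta_i=0$ and
\begin{equation}
\phi_i(z;k,k)=\bigl(k^{\prime},(C-z)^{-1}k^{\prime}\bigr)
+z^{n-1}\bigl(k^{\prime\prime},(1-zN)^{-1}k^{\prime\prime}\bigr).\label{phinn}
\end{equation}
Here $E=E^{\prime}\oplus E^{\prime\prime}$ is an orthogonal sum for some scalar
product, $C$ and $N$ are self-adjoint, and $N$ is nilpotent. The sizes
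$d_1\geq d_2\geq0$ of the two largest Jordan blocks must satisfy
\begin{align*}
&d_1+d_2\leq m_\beta&&\text{for each complex eigenvalue }\beta\text{ of }C,\\
&d_1\leq m_\infty,\quad d_1+d_2\leq m_\infty+1&&\text{for }N.
\end{align*}
In this case $B=\Gamma(C)\oplus\Gamma|_{1/z=N}$ is an affine function of $x$. Let
$Z_t$ be the affine vector field
$Z_t(x,y)=\bigl(-\grad_xh^{\circ}(B(x)t,y),\,B(x)t\bigr)$ on
$\mathbb{R}^n\oplus E^{\ast}$. Then
\begin{equation}
(\lambda,t)\longmapsto\exp(Z_t)\bigl(x(\lambda),0\bigr)\label{flatnn}
\end{equation}
gives flat coordinates, in which $g$ is the constant metric $g_0+h^{\circ}$.
\end{theorem}

\begin{proof}
Put $R_i=h^{-1}\partial_ih$. The map $t\mapsto-t$ is an isometry, the leaves
$\lambda=\mathrm{const}$ are flat, and $\nabla_{\partial_i}Z=\frac12R_iZ$ for
constant $Z\in E^{\ast}$. By the Jacobi equation for these Killing fields and the
Gauss equation, $g$ is flat exactly when
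\[
\text{(a) }g_0\text{ is flat},\quad
\text{(b) }2\nabla_iR_j+R_iR_j=0,\quad
\text{(c) }\sum_i\frac{f_i}{\Delta_i}R_i\otimes R_i=0\text{ on }\Lambda^2E^{\ast},
\]
where $\nabla$ in (b) is the connection of $g_0$.

By Lam\'{e}'s formula, the curvature of $g_0$ in the $(i,j)$-plane is
$-\frac14\partial_i\partial_j[f]$. If it vanishes, (\ref{EPD}) gives
$\partial_i[f]=\partial_j[f]$, so $[f]$ is affine in $\lambda$. By Lemma \ref{dd}
and (\ref{g0}), condition (a) thus means that $f_i=f\in\cP_n$.

The skew part of (b), together with $\partial_iR_j-\partial_jR_i=-[R_i,R_j]$,
shows that the $R_i$ commute. For $i\neq j$, condition (b) and equation
(\ref{EPD}) for $h^{-1}$ read
\[
2\partial_iR_j+R_iR_j+\frac{R_i-R_j}{\lambda_{ij}}=0,\qquad
-\partial_iR_j+R_iR_j+\frac{R_i-R_j}{\lambda_{ij}}=0.
\]
So $R_i$ depends only on $\lambda_i$, and
\begin{equation}
R_i-R_j=-\lambda_{ij}R_iR_j.\label{res}
\end{equation}
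Hence $(1-\lambda_{ij}R_i)(1+\lambda_{ij}R_j)=1$ and
$R_i=R_j(1+\lambda_{ij}R_j)^{-1}$, so one value of one $R_j$ determines all the
$R_i$. Splitting this value into its invertible and nilpotent parts, we obtain
\[
R_i=(\lambda_i-C)^{-1}\oplus(-N)(1-\lambda_iN)^{-1}
\]
with constant $C$ and constant nilpotent $N$. Thus $h$ is a constant bilinear
form composed with $\chi(C)\oplus\prod_i(1-\lambda_iN)$. Every polynomial in $R_i$
is $h$-self-adjoint. Therefore this constant form is a scalar product, the
splitting is orthogonal, and $C,N$ are self-adjoint. Since
$[(c-z)^{-1}]=1/\chi(c)$ and $\sum_jU_jN^j=\prod_i(1-\lambda_iN)^{-1}$, we arrive at
(\ref{phinn}).

For such $h$ we have $h=h^{\circ}B^2$ and $R_i=2B^{-1}\partial_iB$, so (b) says that
$B$ is affine in $x$. This holds if $d_1\leq m_\beta$ for all $\beta$, including
$\infty$. For the converse, apply the Laplacian of $g_0$ to $\Gamma$ and sum the
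residues:
\[
\sum_i\frac{1}{\Delta_i}\Bigl(f(\lambda_i)\partial_i^2
+\tfrac12f^{\prime}(\lambda_i)\partial_i\Bigr)\Gamma(z)
=-\frac{f(z)\chi^{\prime}(z)}{4\chi(z)^2}\,\Gamma(z).
\]
For generic $\lambda$ the right side vanishes at $\beta$ to order exactly
$m_\beta$. So the Taylor coefficient of $\Gamma$ of that order is not affine, and
(b) forces $d_1\leq m_\beta$.

It remains to examine (c) after complexification. On the tensor product of two
different generalized eigenspaces it holds, because the corresponding parts of
$B$ have orthogonal gradients. On the tensor square of the generalized
eigenspace of a finite $\beta$, the operator in (c) is
\[
J=-\frac{(f/\chi)(a)-(f/\chi)(b)}{a-b},\qquad a=C\otimes1,\quad b=1\otimes C,
\]
understood as a power series in $a-\beta$ and $b-\beta$. As $d_1\leq m_\beta$, we
have $(a-b)J=0$. The exterior square of one Jordan block lies in the image of
$a-b$, so $J$ kills it. The lowest term of $J$ is a nonzero multiple of
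$\sum_{i+j=m_\beta-1}(a-\beta)^i(b-\beta)^j$. Hence $J$ kills the tensor product of
two blocks of sizes $d,d^{\prime}$ if and only if $d+d^{\prime}\leq m_\beta$.

At infinity there is nothing to prove if $m=n$, since then $N=0$. If $m<n$, put
$a=N\otimes1$ and $b=1\otimes N$. Then $J=ab\,[f/((1-az)(1-bz))]$, and $(a-b)J$ lies
in the ideal $(a^{m_\infty},b^{m_\infty})$. The lowest term of $J$ is a nonzero
multiple of $ab\sum_{i+j=m_\infty-2}a^ib^j$. The same argument gives
$d+d^{\prime}\leq m_\infty+1$.

Finally, the $Z_t$ are Killing fields of $g_0+h^{\circ}$. The $x$-component of
$[Z_t,Z_{t^{\prime}}]$ vanishes because the values of $B$ commute and are
self-adjoint, and the $y$-component vanishes by (c). So (\ref{flatnn}) turns
translations of $t$ into isometries. It is isometric along $t=0$, and hence
everywhere.
\end{proof}

\section{Flat coordinates for St\"{a}ckel systems -- null case}

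From now on all $f_i=0$. Flatness first fixes the coefficients $\theta_i$.

\begin{proposition}
\label{theta}If $G$ is flat, then up to equivalence
\begin{equation}
\theta_i(z;k)=w_i(z)\,p(z),\qquad w_i(z)^2=b(z),\label{th}
\end{equation}
where $k\mapsto p=p_1z^{n-1}+\cdots+p_n$ is a linear map of $E$ onto $\cP_{n-1}$,
and one of the following holds:
\begin{itemize}
\item[(I)] $b=1$ and all $w_i=-1$;
\item[(II)] $b=1$ and both signs occur among the $w_i$;
\item[(III)] $b=z$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\xi$ tangent to $\lambda=\mathrm{const}$, formulas (\ref{hess}) and
(\ref{curv}) give $\gamma_i(\xi)=0$. So $\gamma_i=\sum_j\gamma_{ij}d\lambda_j$, that
is,
\[
\theta_i^{\prime}/\Delta_i=\sum_j\gamma_{ij}\theta_j/\Delta_j.
\]
The vectors $\theta_j(\lambda_j)$ are independent because $G$ is nondegenerate,
and by this formula their span is constant. Let $D$ be their determinant in a
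basis of the span, and put $\Omega=D/\prod_{i<j}\lambda_{ij}$. By Cramer's rule,
$\partial_j\ln|\Omega|=(\sigma_j+\gamma_j)(\partial_j)$, and
$\lambda_{ij}\gamma_{ij}\Omega$ does not depend on $\lambda_j$ for $i\neq j$.
Equation (\ref{curv}) with $\xi=\partial_j$ becomes
\begin{equation}
(\lambda_{ij}\gamma_{ij}\Omega)^2=\Omega^2+\lambda_{ij}\partial_j(\Omega^2).\label{Om}
\end{equation}
Differentiation gives $\partial_j^2(\Omega^2)=0$. As a function of $z=\lambda_j$,
the determinant $D$ is thus a multiple of $\chi_j(z)\sqrt{b_j(z)}$ with
$b_j\in\cP_1$. It also lies in the span of the $n$ components of $\theta_j$. Square
roots of pairwise non-proportional elements of $\cP_1$ are independent over
$\mathbb{R}(z)$. So, up to a factor, only finitely many $b_j$ occur as the other
variables vary, and by continuity only one does. Hence
$\Omega=\prod_jw_j(\lambda_j)$ with $w_j^2=b_j\in\cP_1$.

The vectors $\hat\theta_j=\theta_j/w_j$ have the Vandermonde determinant. The span
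of the components of $\hat\theta_j$ therefore contains all the polynomials
$\chi_j$, so these components form a basis of $\cP_{n-1}$. Setting
$\lambda_i=\lambda_j$ in the determinant shows that $\hat\theta_i(z)$ and
$\hat\theta_j(z)$ are proportional. Multiplication by their ratio preserves
$\cP_{n-1}$, so the ratio is constant. After rescaling the $w_j$ we have
$\theta_j=w_jp$. Lagrange interpolation now gives
$\lambda_{ij}\gamma_{ij}=w_i/w_j$, and (\ref{Om}) becomes
$b_i(\lambda_i)=b_j(\lambda_i)$. We normalize the common polynomial $b$ by (E3)
and by rescaling $p$.
\end{proof}

Assume (\ref{th}) and abbreviate $w_i(\lambda_i)$ to $w_i$. We factorize $\chi=PQ$
as follows:
\begin{align*}
\text{(I), (II):}\quad&P=\prod_{w_i=1}(z-\lambda_i),&&Q=\prod_{w_i=-1}(z-\lambda_i),&&w=1;\\
\text{(III):}\quad&P=\prod_i(w-w_i),&&Q=\prod_i(w+w_i),&&w^2=z.
\end{align*}
Let $u_1,\ldots,u_n$ be the non-leading coefficients of $P$ and $Q$, or of $P$
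alone in type (III). Thus $u=q$ in type (I), and $u_n^2=\prod_i\lambda_i$ in type
(III). The words \emph{affine} and \emph{constant} will refer to the coordinates
$u$. A \emph{Killing form} is a 1-form $\sum_a(c_a+\sum_bc_{ab}u_b)du_a$ with
constants $c_a$ and $c_{ab}=-c_{ba}$. Define a coframe $\Theta_a$ by
\begin{equation}
\Theta(z)=\sum_{a=1}^n\Theta_az^{n-a}=\sum_i\chi_i(z)\frac{d\lambda_i}{w_i}
=\frac{P\,dQ-Q\,dP}{w}.\label{Theta}
\end{equation}
The last expression shows that the $\Theta_a$ are Killing forms.

Let $E_0$ be the kernel of $k\mapsto p$. Choose a splitting
$E=\cP_{n-1}\oplus E_0$, and write $k=(p,\kappa)$ and $t=(s,y)$. Along geodesics
$\Theta(\dot u)=p$. With $\Phi=[\phi]$, inversion of (\ref{G}) gives
\begin{equation}
g=2\sum_a\Theta_a\,ds_a+h(dy-\cA,dy-\cA)-T,\label{gnull}
\end{equation}
where
\[
h^{-1}=\Phi|_{E_0},\qquad\cA=\Phi(\Theta,\cdot)|_{E_0},\qquad T=\Phi(\Theta,\Theta).
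\]

\begin{lemma}
\label{crit}The metric (\ref{gnull}) is flat if and only if, for some scalar
product on $E_0^{\ast}$,
\begin{equation}
h=B^2,\qquad\cA=dY-B^{-2}\omega,\qquad
T=(\omega,B^{-2}\omega)+2\sum_a\Theta_a\,dS_a.\label{cond}
\end{equation}
Here $B(u)$ is affine with commuting self-adjoint values, $\omega$ is an
$E_0^{\ast}$-valued Killing form, and $Y,S_a$ are functions of $u$. In this case put
$\bar s=s-S$, $\bar y=y-Y$, and define $x$ and $v_1,\ldots,v_n$ by
\begin{equation}
x=B\bar y,\qquad\sum_av_a\,du_a=\sum_a\bar s_a\Theta_a+(\omega,\bar y)
-\tfrac12(B\bar y,dB\,\bar y).\label{flat}
\end{equation}
Then $g=2\sum_adu_a\,dv_a+(dx,dx)$.
\end{lemma}

\begin{proof}
Killing forms have zero symmetrized derivative, and $B$ has zero second
derivative. So (\ref{flat}) gives
\begin{equation}
2\sum_adu_a\,dv_a+(dx,dx)=2\sum_a\Theta_a\,d\bar s_a+2(\omega,d\bar y)
+(d\bar y,B^2d\bar y).\label{bar}
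\end{equation}
This coincides with (\ref{gnull}) exactly when (\ref{cond}) holds.

Conversely, let $g$ be flat. Differentiating $\Theta(\dot u)=p$ gives $\ddot u=0$
along geodesics. The gradients of the $u_a$ are therefore parallel. They are also
null and mutually orthogonal, so there are flat coordinates $(u,v,x)$ in which
$g$ is the left side of (\ref{bar}). A Killing field that preserves $u$ is dual to
a form $(e,dx)-(de,x)+\omega_0$, with $e(u)$ affine and $\omega_0$ a Killing form.
For $\partial/\partial s_a$ we have $e=0$ and $\omega_0=\Theta_a$. The fields
$\partial/\partial y$ supply the columns of an invertible affine matrix $B$ and the
components of $\omega$. They commute, so $B^{\ast}dB$ is symmetric.

Identify the $x$-space with $E_0^{\ast}$ by means of any one invertible value of
$B$. Then $B=1$ at that point, and the symmetry of $B^{\ast}dB$ says that the
$\partial B/\partial u_a$ are self-adjoint and commute. Flowing from $x=v=0$ for
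times $(\bar s,\bar y)$ gives (\ref{flat}). These times differ from $(s,y)$ by
functions of $u$.
\end{proof}

Two more ingredients are needed. The first is the function
\[
\Lambda=2\sum_{i<j,\;w_i\neq w_j}\ln\Bigl|\frac{\lambda_i-\lambda_j}{w_i-w_j}\Bigr|.
\]
The commuting fields $\cD_j=w_j\partial_j$ satisfy $\Theta(\cD_j)=\chi_j$ and
\[
\cD_j\Lambda=\sum_{i\neq j}\frac{w_i-w_j}{\lambda_{ij}}
=\sum_i\frac{w_i\chi_j^{\prime}(\lambda_i)}{\Delta_i}.
\]
So $\dot\Lambda=\sum_iw_ip^{\prime}(\lambda_i)/\Delta_i$ along geodesics. It follows
that for $c\in E^{\ast}$ the \emph{logarithmic shift} $t\mapsto t+c\Lambda$, which is
not of the form (E1), preserves the class (\ref{SR}). It adds
$2w_i(z)c(k)p^{\prime}(z)$ to $\phi_i$.

The second is the Saint-Venant operator. For a symmetric tensor $\Sigma$ and
constant vectors $\xi,\eta$ it is
\[
\cR\Sigma(\xi,\eta)=\partial_\eta^2\Sigma(\xi,\xi)
-2\partial_\xi\partial_\eta\Sigma(\xi,\eta)+\partial_\xi^2\Sigma(\eta,\eta).
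\]
By Saint-Venant's theorem, $\cR\Sigma=0$ if and only if $\Sigma$ is locally the
symmetrized derivative of a 1-form, which here means
$\Sigma=2\sum_a\Theta_adS_a$. Let $\omega$ be a vector-valued Killing form and $V(u)$
an invertible symmetric matrix. Write $\omega_\xi=\omega(\xi)$ and
$V_\xi=\partial_\xi V$. Since $\partial_\xi\omega_\xi=0$ and
$\partial_\xi\omega_\eta=-\partial_\eta\omega_\xi$ is constant, the Leibniz rule gives
\begin{equation}
\cR(\omega,V\omega)=\tfrac32(\Psi,V^{-1}\Psi)+(\omega_\xi,W_{\eta\eta}\omega_\xi)
-2(\omega_\xi,W_{\eta\xi}\omega_\eta)+(\omega_\eta,W_{\xi\xi}\omega_\eta),\label{SV}
\end{equation}
where $\Psi=d(V\omega)(\xi,\eta)$ and
$W_{\eta\xi}=V_{\eta\xi}-\frac32V_\eta V^{-1}V_\xi$. For $V=B^{-2}$ we have $W=0$.
So, given the first two conditions in (\ref{cond}), the third can be solved for
$S$ if and only if
\begin{equation}
\cR T=\tfrac32h(F,F),\qquad F=d\cA.\label{third}
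\end{equation}

We can now state the main result. We write $\{a,a^{\prime}\}=a\,da^{\prime}-a^{\prime}\,da$.

\begin{theorem}
\label{null}Let $E_0$ carry a scalar product, let $N$ be self-adjoint and let
$c\in E^{\ast}$. The following systems, with $f_i=0$ and $\theta_i$ as in
(\ref{th}), are flat. Their flat coordinates $(u,v,x)$ are given by (\ref{flat}).

\emph{Type (I).} Let $T_0,T_1$ be quadratic forms in $p$. Let $Ap\in E_0$ be linear
in $p_2,\ldots,p_n$. Suppose that $N^3=0$, $N^2A=0$, and $(Ap,NAp)$ is a constant
multiple of $p_2^2$. With $\nu=N\kappa+Ap$, let
\begin{align*}
\phi_i={}&z^{n-1}\bigl(T_0(p,p)+(\kappa,\kappa)\bigr)
+z^n\bigl(T_1(p,p)+2(\kappa,N\kappa+2Ap)\bigr)\\
&+3z^{n+1}(\nu,\nu)+4z^{n+2}(\nu,N\nu).
\end{align*}
Here $B=1+q_1N+\frac32q_2N^2$ and
\[
\omega=\{q_1,Aq\}+\tfrac32\{q_2,NAq\},\qquad
Y=-q_1Aq+\bigl(q_1^2-\tfrac32q_2\bigr)NAq.
\]
If $\Sigma^{(j)}$ is the part of $T-(\omega,B^{-2}\omega)$ with coefficients of
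degree $j$ in $q$, then
\[
S_a=\tfrac12\sum_b\Sigma^{(0)}_{ab}q_b+\sum_{j=1}^{4}\frac1j\Bigl(
\sum_b\Sigma^{(j)}_{ab}q_b-\frac{1}{2j+2}\frac{\partial}{\partial q_a}\Sigma^{(j)}(q,q)\Bigr).
\]

\emph{Type (II).} Let $N^2=0$ and
\[
\phi_i=z^{n-1}\bigl(\kappa,(1+2zN)\kappa\bigr)+2w_i\,c(k)\,p^{\prime}(z).
\]
Here $B=1+q_1N$, $\omega=0$ and $(S,Y)=c\Lambda$.

\emph{Type (III).} Let $E_0=E^{\prime}\oplus E^{\prime\prime}$ be an orthogonal sum and
\[
\phi_i=z^{n-1}(\kappa^{\prime},\kappa^{\prime})
+(-1)^{n-1}z^{-1}(\kappa^{\prime\prime},\kappa^{\prime\prime})+2w_i(z)\,c(k)\,p^{\prime}(z).
\]
Here $B=1\oplus u_n$, $\omega=0$ and $(S,Y)=c\Lambda$.
\end{theorem}

\begin{proof}
In each case $B$ is affine and $h^{-1}=B^{-2}$. This follows from
\[
\bigl(1+q_1N+\tfrac32q_2N^2\bigr)^{-2}=1+2U_1N+3U_2N^2\quad(N^3=0),\qquad
[z^{-1}]=-1/q_n.
\]
In types (II) and (III) with $c=0$ we have $\cA=0$ and $T=0$, so (\ref{cond})
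holds. The logarithmic shift gives arbitrary $c$.

In type (I) we have $\Theta_a=dq_a$ and $\cA=(2U_1+3U_2N)A\,dq$. Using
$N\omega=\{q_1,NAq\}$ and $N^2\omega=0$, we get
$\cA+B^{-2}\omega=\cA+\omega-2q_1\{q_1,NAq\}=dY$. Further,
$T=\sum_{j\leq3}U_jT_j(dq,dq)$ with $T_2=3A^{\ast}A$ and $T_3=4M$, where
$M=A^{\ast}NA$. Put $Z_a=\xi_a\eta-\eta_a\xi$. Then
$F(\xi,\eta)=-2AZ_1+6q_1NAZ_1-3NAZ_2$, so
\begin{equation}
\tfrac32h(F,F)=6(AZ_1,AZ_1)-24q_1M(Z_1,Z_1)+18M(Z_1,Z_2).\label{hFF}
\end{equation}
For any constant forms $T_j$ we have
$\cR(U_jT_j)=\sum_{a,b}\frac{\partial^2U_j}{\partial q_a\partial q_b}T_j(Z_a,Z_b)$, so
\begin{equation}
\cR T=2T_2(Z_1,Z_1)-6q_1T_3(Z_1,Z_1)+4T_3(Z_1,Z_2).\label{RT}
\end{equation}
Since $M$ is a multiple of $dq_2^2$ and $dq_2(Z_2)=0$, we have $M(Z_1,Z_2)=0$, and
(\ref{third}) holds. The formula for $S$ follows from Euler's identity, on
contracting $\Sigma_{ab}=\partial S_a/\partial q_b+\partial S_b/\partial q_a$ once and
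twice with $q$.
\end{proof}

\begin{corollary}
If the scalar product on $E_0$ has signature $(n_+,n_-)$, the metrics of Theorem
\ref{null} have signature $(n+n_+,n+n_-)$. Each of the three types therefore
occurs in every signature whose two indices are at least $n$.
\end{corollary}

For example, take type (III) with $n=r=2$ and $c=0$. The metric is
\[
G=\frac{2\sqrt{\lambda_1}\,(p_1\lambda_1+p_2)\mu_1
-2\sqrt{\lambda_2}\,(p_1\lambda_2+p_2)\mu_2}{\lambda_1-\lambda_2},
\]
and its flat coordinates are
\[
u_1=-\sqrt{\lambda_1}-\sqrt{\lambda_2},\quad u_2=\sqrt{\lambda_1\lambda_2},\quad
v_1=-2s_1-2u_2s_2,\quad v_2=2u_1s_2.
\]
In every type the identity $\chi=PQ$ expresses the $q_a$, and with them the
separable potentials $U_j$, as polynomials in the flat coordinates.

\section{Completeness of the list in the null case}

To solve (\ref{cond}) we restrict it to the coordinate planes, where Lemma
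\ref{dd} applies. We begin with three lemmas.

\begin{lemma}
\label{wave}Let $X_1(z_1)-X_2(z_2)=(z_1-z_2)V$, and regard $V$ as a function of
$e=z_1+z_2$ and $\pi=z_1z_2$. If $\partial_\pi^2V$ is a polynomial in $e,\pi$, then
$X_1$ and $X_2$ are one polynomial. Its degree is at most $4$ if
$\partial_\pi^2V=0$. It has no cubic term if, moreover, $\partial_\pi V$ is a constant
multiple of $e$.
\end{lemma}

\begin{proof}
With $\varepsilon=z_1-z_2$ we have $V=V_0+c_0(e)+c_1(e)\varepsilon^2$, where $V_0$ is
a polynomial that can be taken zero if $\partial_\pi^2V=0$. The equation
$(\partial_e^2-\partial_\varepsilon^2)(\varepsilon V)=0$, in the variables
$e,\varepsilon$, shows that $c_1^{\prime\prime}$ and $c_0^{\prime\prime}-6c_1$ are
polynomials, and that they vanish if $V_0=0$. This gives the first two claims.
The third holds because $z^3$ and $z^4$ contribute $e^2-\pi$ and $e^3-2e\pi$ to $V$.
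\end{proof}

For $\rho\in\cP_{n-2}$ put $\tilde\rho(\zeta)=(\zeta-z)\rho(\zeta)$, and define
\[
\alpha_i(z;\rho)=\phi_i(z;\tilde\rho,\cdot)|_{E_0},\qquad
\tau_i(z;\rho,\rho)=\phi_i(z;\tilde\rho,\tilde\rho).
\]
Up to (E1), only the restriction of $\phi_i(z)$ to the hyperplane $p(z)=0$
matters. It is given by $\phi_i|_{E_0}$, $\alpha_i$ and $\tau_i$. The logarithmic shift
adds $w_i\rho(z)c|_{E_0}$ to $\alpha_i$ and $2w_i\rho(z)c(\tilde\rho)$ to $\tau_i$. A
change of the splitting of $E$ adds $h^{-1}A_0\Theta$ to $\cA$, where $A_0$ is any
constant linear map.

\begin{lemma}
\label{lift}Let $d\geq-1$. If all the $\alpha_i$ are one polynomial in $z$ of degree
at most $n+d$, then up to equivalence $\cA=\sum_{j=0}^dU_jA_j\Theta$. If all the
$\tau_i$ are one polynomial of degree at most $n+1+d$, then up to equivalence
$T=\sum_{j=0}^dU_jT_j(\Theta,\Theta)$. Here the $A_j$ and $T_j$ are constant and do
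not involve $\Theta_1$.
\end{lemma}

\begin{proof}
The terms $z^{n-1+j}A_j$ and $z^{n-1+j}T_j$ of $\phi$ contribute to $\alpha$ and
$\tau$ polynomials with leading terms $-z^{n+j}A_j\rho$ and $z^{n+1+j}T_j(\rho,\rho)$.
By descending induction we may therefore assume $d=-1$. It then suffices to see
that (E2) produces every $\alpha$ of degree at most $n-1$ and every $\tau$ of degree
at most $n$. The two linear maps in question are injective, since a polynomial
$\phi$ that vanishes on $p(z)=0$ is divisible by $p(z)$, of degree $n-1$. Source and
target have equal dimensions, namely $n(n-1)\dim E_0$ for $\alpha$ and $(n^3-n)/2$
for $\tau$.
\end{proof}

Put $\delta_i=1/(z-\lambda_i)$, and define $\cP_{n-2}$-valued 2-forms by
\[
\mathcal{U}(\cD_i,\cD_j)=(w_i\delta_i-w_j\delta_j)\chi_{ij},\qquad
\mathcal{V}(\cD_i,\cD_j)=(\delta_i-\delta_j)\chi_{ij}.
\]

\begin{lemma}
\label{form}We have
\begin{equation}
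F=\oint\frac{\alpha(z;\mathcal{U})}{\chi(z)},\qquad
\cR T=\oint\frac{3\tau(z;\mathcal{U},\mathcal{U})
+b(z)\tau(z;\mathcal{V},\mathcal{V})}{2\chi(z)}.\label{FR}
\end{equation}
In particular, let $\rho=\chi_{ij}$, and let $\xi$ be the constant vector equal to
$\cD_i-\cD_j$ at a given point. Then at that point
\begin{equation}
F(\cD_i,\cD_j)=\partial_\xi[\alpha(\cdot\,;\rho)],\qquad
\cR T(\cD_i,\cD_j)=\partial_\xi^2[\tau(\cdot\,;\rho,\rho)].\label{FRplane}
\end{equation}
\end{lemma}

\begin{proof}
Evaluation on $(\cD_i,\cD_j)$ shows that
\[
d\Bigl(\frac{\Theta(\zeta)}{\chi(z)}\Bigr)=\frac{(\zeta-z)\,\mathcal{U}}{\chi(z)},\qquad
\Theta(z)\wedge\Theta(\zeta)=\chi(z)(\zeta-z)\,\mathcal{V}.
\]
The first identity gives $F$. For the scalar $V=1/\chi(z)=1/(PQ)$, with $P$ and $Q$
affine, the tensor $W$ in (\ref{SV}) is
\[
W=\frac{1}{2\chi}\Bigl(\frac{dQ}{Q}-\frac{dP}{P}\Bigr)^2=\frac{b(z)\Theta(z)^2}{2\chi(z)^3}.
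\]
Applying (\ref{SV}) to each square in $\phi(z;\Theta,\Theta)$ gives $\cR T$. Finally,
$V_\xi=(w_i\delta_i-w_j\delta_j)V$ and $V_{\xi\xi}=W_{\xi\xi}+\frac32V_\xi^2/V$, which
yields (\ref{FRplane}).
\end{proof}

\begin{theorem}
\label{complete}Every flat system (\ref{SR}) with a null coordinate is equivalent
to one of the systems of Theorem \ref{null}.
\end{theorem}

\begin{proof}
By Propositions \ref{dich} and \ref{theta} and Lemma \ref{crit}, we may assume
(\ref{th}), (\ref{cond}) and (\ref{third}). In types (II) and (III) we may also use
logarithmic shifts, since undoing them at the end only changes $c$.

\medskip\emph{Step 1: the matrix $B$.} Normalize $B=1$ at a point. A joint
eigenvalue $\ell(u)$ of $B$ is a complex affine function, and $\ell^{-2}$ is a
divided difference. Regard $\ell$ as a polynomial in the $\lambda_i$, or in the
$w_i$ in type (III). By (\ref{plane}), no irreducible factor of the denominator of
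$\lambda_{ij}\ell^{-2}$ involves both the $i$-th and the $j$-th variable. Since
$\lambda_{ij}$ is squarefree, $\ell$ is a product of functions of one variable. Then
(\ref{EPD}) gives (\ref{res}) for $R_i=2\partial_i\ln\ell$. So $\ell^2$ is constant or
proportional to $\chi(\beta)$ for some $\beta$. The latter is a square only in type
(III) with $\beta=0$, and then $\ell$ is proportional to $u_n$. Let $E^{\prime}$ and
$E^{\prime\prime}$ be the generalized eigenspaces of these two kinds. They are real
and orthogonal. On $E^{\prime}$ the matrix $B$ is unipotent, so $B^{-2}$ is a
polynomial in $u$.

In type (III), on $E^{\prime}$, the polynomial $X_i-X_j$ in (\ref{plane}) is
divisible by $w_i^2-w_j^2$. So $B^{-2}$ is even in each $w_i$, and so is $B$, which is
a polynomial in $B^{-2}$. As $B$ has degree at most one in each $w_i$, it is constant.

The space $E^{\prime\prime}$ is reduced to $E^{\prime}$ by the inversion $\hat w_i=1/w_i$.
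Indeed, $\hat u_a=u_{n-a}/u_n$ with $u_0=1$, and
\[
\hat\Theta_a=\pm u_n^{-2}\Theta_{n+1-a},\qquad
1/\hat\Delta_i=\pm u_n^2\lambda_i^{n-2}/\Delta_i.
\]
In the new variables $B/u_n$ is affine, $\omega/u_n^2$ is a Killing form, and
$u_n^2\Phi$ is a divided difference. The first two conditions in (\ref{cond})
therefore keep their form, while $\Lambda$ changes by a sum of functions of one
variable. After adjusting the scalar product we get $B=1\oplus u_n$.

In types (I) and (II) we renormalize so that $B=1$ at $u=0$. By Lemma \ref{dd},
$B^{-2}=\sum_jM_jU_j$. Thus $B$ is symmetric in $\lambda$ and of degree at most one in
each variable, so $B=1+\sum_aN_aq_a$. Put $N=N_1$. Comparing the coefficients of
$q_1^j$, $q_2$ and $q_1q_2$ in $B^{-2}$ gives
\[
M_j=(j+1)N^j,\qquad2N_2=3N^2,\qquad6NN_2=8N^3.
\]
Hence $N^3=0$ and $B=1+q_1N+\frac32q_2N^2$. In type (II) the function $q_2$ is not
affine, so $N^2=0$. By Lemma \ref{dd}, in all three types $\phi_i|_{E_0}$ is now as in
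Theorem \ref{null}.

\medskip\emph{Step 2: the coordinate planes.} When the other variables are
frozen, $(\lambda_i,\lambda_j)$ sweeps out part of an affine plane. There are three
cases.
\begin{itemize}
\item[(a)] If $w_i=w_j=\pm1$, affine coordinates on it are $e=\lambda_i+\lambda_j$ and
$\pi=\lambda_i\lambda_j$.
\item[(b)] If $w_i=1$ and $w_j=-1$, they are $\lambda_i$ and $\lambda_j$.
\item[(c)] In type (III) they are $e=w_i+w_j$ and $\pi=w_iw_j$.
\end{itemize}
In (a) and (c) the vector $\xi$ is proportional to $\partial_\pi$, and $\cD_je$ is a
nonzero constant. By (\ref{FRplane}), $F(\partial_\pi,\partial_e)$ and
$\cR T(\partial_\pi,\partial_e)$ are then nonzero constant multiples of
$\partial_\pi[\alpha]$ and $\partial_\pi^2[\tau]$. In (b) we have
$\xi=\partial_i+\partial_j$, which acts on (\ref{plane}) by differentiating $X_i$ and
$X_j$.

The polynomials $\rho=\chi_{ij}$ fill an open set of monic polynomials, so linear
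and quadratic forms on $\cP_{n-2}$ are determined by their values on them. If such
a form is polynomial in $z$, and its value on each of these $\rho$ is divisible by
$\rho(z)$, then it is divisible by $\rho(z)$ as a polynomial in $(z,\rho)$. This is
trivial for $n=2$. For $n\geq3$ it holds because the form vanishes on an open part
of the irreducible hypersurface $\rho(z)=0$.

In types (I) and (II) the tensors $F=-d(B^{-2}\omega)$ and $\cR T$ are polynomial in
$u$. Case (a) and Lemma \ref{wave} show that whenever $w_i=w_j$, $i\neq j$, we have
$\alpha_i=\alpha_j$ and $\tau_i=\tau_j$, and these are polynomials in $z$.

\medskip\emph{Step 3: the form $\cA$ in types (II) and (III).} In type (II) we have
$B^{-2}=1+2U_1N$ and $N^2=0$. On a plane (b), $\omega$ is a constant form plus a
constant multiple of $\{\lambda_i,\lambda_j\}$. Hence
$F(\cD_i,\cD_j)=(1+3(\lambda_i+\lambda_j)N)a$ for a vector $a$ that is constant on the
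plane. By (\ref{FRplane}), $X_i$ and $X_j$ differ by a constant and equal
$z^3Na+\frac12z^2a$ modulo $\cP_1$. By the divisibility remark,
$\alpha_i=\alpha+w_i\rho(z)c$ with $c$ constant, and a logarithmic shift removes $c$.
The polynomial $\alpha$ has degree at most $n+1$, and its coefficient of $z^{n+1}$ is
$2N$ times its coefficient of $z^n$.

By Lemma \ref{lift} and a change of splitting, $\cA=U_1A_1\Theta$. The relation
between the two coefficients holds for the new system as well, and it reads
$-A_1\rho=2NA_1(\zeta\rho)$. Multiplying by $N$, and recalling that $A_1$ does not
involve $p_1$, we get $NA_1=0$. Thus $A_1=0$ and $\cA=0$.

In type (III) the $E^{\prime}$-component of $F$ is constant. Apply Lemma \ref{wave},
in the variables $w_i,w_j$, to $V=e[\alpha]$. It shows that $X_i$ and $X_j$ are one
quartic polynomial in $w$ with no cubic term. So $\alpha_i=\alpha+w_i(z)\rho(z)c$ with
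$\deg\alpha\leq n$. This decomposition is unique, since $w_i(z)$ is not rational. Both
terms are therefore linear in $\rho$, $\alpha$ and $c$ do not depend on $i$, and $c$ is
constant. A logarithmic shift, Lemma \ref{lift} and a change of splitting now
remove this component of $\cA$. The inversion of Step 1 does the same for the
$E^{\prime\prime}$-component.

\medskip\emph{Step 4: the tensor $T$ in types (II) and (III).} Now $F=0$, so
$\cR T=0$. On a plane (b) this gives $X_i^{\prime\prime}=X_j^{\prime\prime}=\mathrm{const}$.
On a plane (c) it makes $X_i$ and $X_j$ one polynomial of degree at most $4$ in $w$.
As in Step 3, in both cases
\[
\tau_i=\tau+w_i(z)\rho(z)\psi(z;\rho),\qquad\deg\tau\leq n,\qquad
\psi=\psi_0(\rho)+z\psi_1(\rho),
\]
with linear forms $\psi_0,\psi_1$. Lemma \ref{lift} removes $\tau$. A logarithmic shift
removes the rest, provided that $\psi(z;\rho)=2c(\tilde\rho)$ for some $c$. This is the
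case exactly when
\begin{equation}
\psi_0(\varrho)+\psi_1(\zeta\varrho)=0\quad\text{for all }\varrho\in\cP_{n-3}.\label{obs}
\end{equation}
For $n=2$ there is nothing to prove. For $n\geq3$ choose distinct $i,j,l$, with
$w_i=w_j=-w_l$ in type (II). Polarizing $\cR T(\cD_i,\cdot)=0$ on $\cD_j,\cD_l$ and using
(\ref{FR}), we get
\begin{equation}
\oint w(z)\,\delta_i\bigl(\delta_j\psi(z;\chi_{il})+\delta_l\psi(z;\chi_{ij})\bigr)\Pi=0,\label{off}
\end{equation}
where $w(z)$ stands for the family $(w_1(z),\ldots,w_n(z))$ and
\[
\Pi=3(w_i\delta_i-w_j\delta_j)(w_i\delta_i-w_l\delta_l)+b(z)(\delta_i-\delta_j)(\delta_i-\delta_l).
\]
The left side of (\ref{off}) is a linear functional on the four-dimensional space
of pairs $(\psi(\cdot\,;\chi_{ij}),\psi(\cdot\,;\chi_{il}))\in\cP_1^2$. By Theorem
\ref{null} it vanishes on the pairs that come from logarithmic shifts. These form
the hyperplane given by (\ref{obs}) with $\varrho=\chi_{ijl}$. So it is enough to show
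that the functional is nonzero for generic $\lambda$.

Its value on the pair $(0,z-\lambda_i)$ is $J=\oint w(z)\delta_j\Pi$. In type (II) we
have $\Pi=2(\delta_i-\delta_j)(2\delta_i+\delta_l)$, and the residues of $\delta_j\Pi$ add up
to zero. Hence
\[
J=2w_l\operatorname*{Res}_{z=\lambda_l}\delta_j\Pi
=\frac{4w_l\lambda_{ij}}{\lambda_{li}\lambda_{lj}^2}\neq0.
\]
In type (III), $J$ is a rational function of $w_i,w_j,w_l$. Replace $z$ by
$1+\varepsilon z$ and each $\lambda$ by $1+\varepsilon\lambda$, and take the three square
roots with signs $+,+,-$. As $\varepsilon\to0$, $\varepsilon^2J$ tends to the value just
computed. So $J$ is not identically zero. This proves (\ref{obs}) and finishes
types (II) and (III).

\medskip\emph{Step 5: type (I).} By Step 2, Lemma \ref{lift} and a change of
splitting,
\[
\cA=\sum_{j\geq1}U_j\,da_j,\qquad T=\sum_{j\geq0}U_jT_j(dq,dq).
\]
The sums are finite, the $a_j$ are linear functions of $q_2,\ldots,q_n$, and the $T_j$
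do not involve $dq_1$. For a linear function $e(q)$, the Killing form $B\,de-dB\,e$
equals $B^2d(B^{-1}e)$. Adding such a form to $\omega$, we may assume that $\omega$
vanishes at $q=0$. It then annihilates the Euler field.

The form $\cA+B^{-2}\omega$ is closed, and the coefficients of its second term have
degree at most $3$. If the last nonzero $a_j$ had $j\geq4$, then $q_1^j\,da_j$ would be
closed, which is impossible. A closed 1-form with homogeneous coefficients of
degree $j$ is the differential of its value on the Euler field, divided by $j+1$.
In degrees $1$, $3$ and $2$ this gives
\begin{gather*}
2\omega=\{q_1,a_1\}+\{q_2,a_2\}+\{q_3,a_3\},\qquad4N^2\omega=\{q_1,a_3\},\\
q_1^2\,da_2+2q_1q_2\,da_3-2q_1N\omega-3q_2N^2\omega=\tfrac13d(q_1^2a_2+2q_1q_2a_3).
\end{gather*}
At $q_1=0$ the last equation reads $\frac34q_2a_3\,dq_1=\frac23q_2a_3\,dq_1$, so $a_3=0$.
Then $N^2\omega=0$ and $3N\omega=\{q_1,a_2\}$. It follows that $NA$-terms are fixed by
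$Na_2=0$ and $2a_2=3Na_1$. Writing $a_1=2Aq$, we obtain $a_2=3NAq$ and $N^2A=0$.

Formula (\ref{hFF}) now holds with $M=A^{\ast}NA$, and it has degree at most one in $q$.
If the last nonzero $T_j$ had $j\geq4$, the top term
$\pm j(j-1)q_1^{j-2}T_j(Z_1,Z_1)$ of $\cR T$ would contradict (\ref{third}). So
(\ref{RT}) holds too, and (\ref{third}) becomes
\[
T_3=4M,\qquad T_2(Z_1,Z_1)-3(AZ_1,AZ_1)=M(Z_1,Z_2).
\]
Take $\xi_1=1$ and $\eta_1=0$. Then $Z_1=\eta$, and the right side is
$\xi_2M(\eta,\eta)-\eta_2M(\eta,\xi)$. It vanishes for $\xi=\partial/\partial q_1$, so
$T_2=3A^{\ast}A$. It must then vanish for all $\xi$, which means that $M$ is a multiple
of $dq_2^2$. This is the system of type (I) in Theorem \ref{null}.
\end{proof}

\section{Conclusions}

We have described all flat metrics generated by the separation relations
(\ref{SR}) with $n\geq2$, and given flat coordinates for each of them. The non-null
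metrics extend those of \cite{MB,BS} by cyclic coordinates attached to the roots of
$f$ and to infinity, within the limits set by the Jordan block inequalities. The
null metrics form three families, in which $n$ of the flat coordinates are the
coefficients of the factors in $\chi=PQ$. These families have no counterpart in
Riemannian or Lorentzian signature, nor in nonzero constant curvature.

We have not treated St\"{a}ckel matrices other than the Vandermonde matrix, or
complex conjugate essential coordinates. In particular, the problem recorded in
\cite{BDMN1} is solved here only for flat metrics of the Benenti class.

\end{document}
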